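# Pivotal inference for exponentially many time series: self-normalized moderate deviations in the optimal zone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simultaneous inference on $p$ means requires tail approximations with small relative error at levels of order $1/p$. For independent data with three moments, Student's statistic provides them if $\log p=o(n^{1/3})$. For geometric moment contracting time series, the known theorems stop at $\log p=o(n^{1/4})$. We close this gap. First, we prove a Cramér-type moderate deviation theorem for the tuning-free statistic of Kiefer, Vogelsang and Bunzel, Lobato and Shao. With $q>2$ moments and dependence decaying like $\exp(-bh^\tau)$, it covers $\log p=o(n^\gamma)$, where $\gamma=\min\{1-2/q,1/3,\tau\}$. None of the three exponents can be improved. Second, we reach the same range for Student's statistic of a small number of batch means. The proofs compare the Laplace transform of the normalizer, block by block, with its Brownian counterpart.

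*Keywords:* self-normalization, moderate deviations, high-dimensional time series, multiple testing.

## 1 Introduction

In fields such as neuroimaging, finance or environmental monitoring, one records a large number $p$ of time series of length $n$ and wants to make a statement about each of them. Any correction for multiplicity evaluates the law of a test statistic at levels of order $1/p$, where weak convergence carries no information. One needs a Cramér-type theorem, which states that the *ratio* of the true and the approximating tail tends to one. For independent data with three moments, Shao (1999) and Jing, Shao and Wang (2003) proved this for Student's statistic at all arguments $o(n^{1/6})$. This corresponds to $\log p=o(n^{1/3})$.

The extension to dependent observations was posed as an open problem by Shao and Zhou (2017, Section 7.2); see also Jirak (2026). For functions of independent innovations with geometrically decaying dependence, the following ranges are available.

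| Reference | Normalizer | Moments | Range of $\log p$ |
|---|---|---|---|
| Chen, Shao, Wu and Xu (2016) | interlaced blocks, half of the data | 3 | $o(n^{1/4})$ |
| Gao, Shao and Shi (2022) | consecutive blocks | 4 | $o(n^{1/5})$ |
| Jirak (2026) | debiased blocks | 4 | $O(n^{1/6})$ |

Jirak's theorem has the optimal error rate within its range. To our knowledge, no result for this class of processes reaches the range of independent data.

These papers estimate the long-run variance and calibrate with the normal law. A different tradition divides the sample mean by the $L^2$-norm of the CUSUM process (Kiefer, Vogelsang and Bunzel, 2000; Lobato, 2001; X. Shao, 2010). This normalizer is inconsistent, but it needs no tuning parameter and gives a pivotal limit. Its accuracy has been studied through absolute errors, mainly for Gaussian series (Jansson, 2004; Zhang and Shao, 2013). The principle has been extended to sum-type statistics in high dimension (Wang and Shao, 2020) and to confidence sequences (Kutta and Shao, 2026). We are not aware of a Cramér-type theorem for this statistic, even for independent non-Gaussian data.

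Our starting point is an idea of Quanz and Dette (2025). To find the coordinates affected by a change point, they self-normalize each coordinate separately and bound the tails of the Brownian pivots through the Laplace transform of the normalizer. A coupling with Brownian motion then yields a consistent selection rule. Calibration at levels near $\exp(-n^{1/3})$ calls for a different transfer to the data, because under finite moments such couplings fail with polynomially small probability. We therefore apply the Laplace transform to the *finite-sample* normalizer. It acts as a bounded weight on the path of partial sums, and so no exponential moments are needed.

**Our main contributions.**

1) We prove a Cramér-type theorem for the tuning-free statistic in the range $\log p=o(n^\gamma)$ and show that $\gamma$ is optimal. With three moments, this is the range of independent data for every $\tau\ge1/3$. The corresponding exponent in Chen et al. (2016) is $\tau/(1+3\tau)$.

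2) We prove the analogous theorem for Student's statistic of batch means. With three moments and $\tau\geq 1/3$, it covers any zone $o(n^{1/6})$ and thus extends the theorem of Shao (1999) to time series.

3) We deduce simultaneous confidence intervals and false discovery rate control under arbitrary dependence between coordinates. An exponential inequality justifies the screening threshold $(2+\eta)\log p$ in the larger range $\log p=o(n^\tau)$.

## 2 Tuning-free inference for many means

### 2.1 Notations

We write $\|\cdot\|_q$ for the $L^q$-norm of a random variable. Throughout, $\mathcal Z$ is standard normal and $\mathbb B$ is a standard Brownian motion, both independent of the data. For a complex function $G$ on a real Hilbert space, $\|G\|_{(3)}$ is the largest of the supremum norms of $G$ and its first three derivatives. We use the conventions $0/0=0$ and $y/0=\pm\infty$ for $\pm y>0$.

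### 2.2 Statistical model

We observe $\mu_j+X_{i,j}$ for $i=1,\dots,n$ and $j=1,\dots,p$, where $p=p_n\ge2$. Nothing is assumed about the joint law of different coordinates. Dropping the index $j$, each error sequence is centered and has the form
$$X_i=g(\varepsilon_i,\varepsilon_{i-1},\dots),\qquad i\in\mathbb Z,$$
with independent identically distributed innovations. Put $\mathcal F_k=\sigma(\varepsilon_i:i\le k)$ and
$$X_{i|k}=\mathbb E[X_i\mid\varepsilon_{k+1},\dots,\varepsilon_i]\quad(k\le i),\qquad d(h)=\|X_h-X_{h|0}\|_q\quad(h\ge0).$$
Here $X_{i|i}=0$, so that $d(0)=\|X_0\|_q$. If $d$ is summable, the long-run variance $\sigma^2=\sum_{h\in\mathbb Z}\operatorname{Cov}(X_0,X_h)$ exists.

### 2.3 The procedure

With $S_k=X_1+\dots+X_k$, define
$$T_n=\frac{S_n}{\sqrt n\,V_n},\qquad V_n^2=\frac1{n^2}\sum_{k=1}^n\Big(S_k-\frac knS_n\Big)^2 .$$
The limit of $T_n$ has the tail
$$\Psi(x)=\mathbb P(\mathbb B(1)>x\mathbb V),\qquad \mathbb V^2=\int_0^1(\mathbb B(t)-t\mathbb B(1))^2dt .$$
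The normalizer is invariant under shifts and is therefore observable. Let $\hat\mu_j$ and $V_{n,j}$ be the sample mean and the normalizer of coordinate $j$. For fixed $\alpha\in(0,1)$, consider the intervals and the $p$-values (for the hypotheses $\mu_j=0$)
$$\hat\mu_j\pm\Psi^{-1}\Big(\frac\alpha{2p}\Big)\frac{V_{n,j}}{\sqrt n},\qquad \mathfrak p_j=2\Psi\Big(\frac{\sqrt n|\hat\mu_j|}{V_{n,j}}\Big).\tag{2.1}$$

## 3 Shorter intervals from few batches

By Lemma A.1, the critical value in (2.1) grows like $2\log p$, whereas the normal quantile grows like $\sqrt{2\log p}$. This loss can be avoided at the price of one tuning parameter.

Split the first $N\ell$ observations into $N$ batches of length $\ell=\lfloor n/N\rfloor$. Put $\zeta_i=\ell^{-1/2}(S_{i\ell}-S_{(i-1)\ell})$, let $\bar\zeta$ be their average, and define
$$t_{n,N}=\frac{\sqrt N\,\bar\zeta}{\hat\sigma},\qquad\hat\sigma^2=\frac1{N-1}\sum_{i=1}^N(\zeta_i-\bar\zeta)^2 .$$
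For fixed $N$, this classical statistic is studied by Ibragimov and Müller (2010). We calibrate it with the tail $\Psi_{N-1}$ of Student's law with $N-1$ degrees of freedom. If $\tilde\mu_j$ is the mean of the observations used, we obtain
$$\tilde\mu_j\pm\Psi_{N-1}^{-1}\Big(\frac\alpha{2p}\Big)\frac{\hat\sigma_j}{\sqrt{N\ell}},\qquad \mathfrak p_j=2\Psi_{N-1}\Big(\frac{\sqrt{N\ell}\,|\tilde\mu_j|}{\hat\sigma_j}\Big).\tag{3.1}$$
If $p\to\infty$ and $\log p=o(N)$, this critical value is asymptotic to $\sqrt{2\log p}$.

## 4 Main results

### 4.1 Two moderate deviation theorems

Fix $q>2$, $\tau\in(0,1]$ and $K,b>0$, and put $\gamma=\min\{1-2/q,\,1/3,\,\tau\}$.

**Assumption 4.1.**

- (A1) The coefficients $d(h)$ are summable and $\sigma>0$.
- (A2) $d(h)\le K\sigma\exp(-bh^\tau)$ for all $h\ge0$.

Let $\mathcal P$ be the class of all such processes. For $h=0$, condition (A2) is a moment bound. For $h\geq1$, it follows by Jensen's inequality from the geometric moment contraction used by Chen et al. (2016). No smoothness of the marginal law is required. Our results are uniform over $\mathcal P$, so the law may change with $n$ and with the coordinate.

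**Theorem 4.1.** *If $x_n=o(n^\gamma)$, then*
$$\sup_{\mathcal P}\ \sup_{0\le x\le x_n}\Big|\frac{\mathbb P(T_n>x)}{\Psi(x)}-1\Big|\longrightarrow0 .\tag{4.1}$$

**Theorem 4.2.** *Let $A>0$, and let $K$ be sufficiently large in terms of $q,\tau,b$. Then (4.1) fails in each of the following cases:*

- *(a) $q\le3$ and $x_n=An^{1-2/q}$, even for independent data;*
- *(b) $x_n=An^{1/3}$, even for one fixed independent sequence with exponential moments;*
- *(c) $x_n=5qb\,n^\tau$, even for one fixed bounded sequence.*

Thus, for large $K$ and $\tau\ge1/3$, the condition $x_n=o(n^\gamma)$ is necessary and sufficient for (4.1), since the examples also work along subsequences. An upper bound persists beyond this zone.

**Theorem 4.3.** *There are $C,c>0$ such that, for all processes in $\mathcal P$ and $1\le x\le cn^\tau$,*
$$\mathbb P(T_n>x)\le Cx^2\exp\big\{-x/2+Cx(x/n)^{\min\{q,3\}/2-1}\big\}.$$

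**Theorem 4.4.** *If $N\to\infty$, $N=o(n^\gamma)$ and $y_n=o(\sqrt N)$, then*
$$\sup_{\mathcal P}\ \sup_{0\le y\le y_n}\Big|\frac{\mathbb P(t_{n,N}>y)}{\Psi_{N-1}(y)}-1\Big|\longrightarrow0 .$$

Every sequence $y_n=o(n^{\gamma/2})$ admits such an $N$. Since $\mathcal P$ is closed under a change of sign, the theorems also cover lower tails.

### 4.2 Statistical guarantees for the methods of Sections 2 and 3

**Corollary 4.5.** *Let every error sequence belong to $\mathcal P$. In (a)–(c) assume $\log p=o(n^\gamma)$. For (3.1), assume also $\log p=o(N)$ and $N=o(n^\gamma)$.*

*(a) The intervals (2.1) have simultaneous coverage at least $1-\alpha-o(1)$, and so do the intervals (3.1).*

*(b) With either set of $p$-values, the step-up procedure with thresholds $\alpha i/(p\sum_{k\le p}k^{-1})$, $i\leq p$, has false discovery rate at most $\alpha+o(1)$.*

*(c) If the coordinates are independent and $p\to\infty$, then for every $y\in\mathbb R$*
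$$\mathbb P\Big(\max_j\frac{\sqrt n|\hat\mu_j-\mu_j|}{V_{n,j}}\le2\log p+\log\frac8\pi+y\Big)\longrightarrow\exp(-e^{-y/2}).$$

*(d) Let $p\to\infty$, $\log p=o(n^\tau)$ and $\eta>0$. With probability tending to one, no coordinate with $\mu_j=0$ satisfies $\sqrt n|\hat\mu_j|>(2+\eta)V_{n,j}\log p$.*

**Remark 4.6.**

(a) Part (c) shows that the constant $2$ in part (d) cannot be lowered.

(b) Theorems 4.1 and 4.4 concern the width of the zone. They give no error rate, and they use the pivots $\Psi$ and $\Psi_{N-1}$ in place of the normal law. They therefore do not contain the rate of Jirak (2026).

## Appendix: Tail probabilities

The law with tail $\Psi$ has been studied before (Abadir and Paruolo, 1997). We include a derivation of the facts we need.

**Lemma A.1.** *The function $\Psi$ is continuous and strictly decreasing, and $\Psi(x)\sim\sqrt{2/\pi}\,e^{-x/2}$ as $x\to\infty$. For independent standard normal data and $s>0$,*
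$$\mathbb Ee^{-s^2V_n^2/2}=\Big(\frac{n\sinh\omega}{\sinh n\omega}\Big)^{1/2},\qquad\text{where }2\sinh(\omega/2)=s/n,\tag{A.1}$$
*and $\mathbb P(T_n>x)\ge\Psi(x)$ for all $x\ge0$.*

*Proof.* The variable $\mathbb V$ is independent of $\mathbb B(1)$, and $\mathbb Ee^{-s^2\mathbb V^2/2}=(s/\sinh s)^{1/2}$ (Anderson and Darling, 1952). Craig's (1991) formula states that $\mathbb P(\mathcal Z>y)=\pi^{-1}\int_0^{\pi/2}\exp\{-y^2/(2\cos^2u)\}du$ for $y\geq0$. Hence
$$\Psi(x)=\frac1\pi\int_0^{\pi/2}\Big(\frac{x/\cos u}{\sinh(x/\cos u)}\Big)^{1/2}du .$$
By Laplace's method, this is asymptotic to $\pi^{-1}\sqrt{2x}\,e^{-x/2}\int_0^\infty e^{-xu^2/4}du=\sqrt{2/\pi}\,e^{-x/2}$.

For normal data, the vector $(S_k-kS_n/n)_{k<n}$ is independent of $S_n$. Its inverse covariance matrix $\Delta$ is tridiagonal with entries $-1,2,-1$. We have $\det\Delta=n$ and $\det(\Delta+s^2n^{-2}\mathrm{Id})=\sinh(n\omega)/\sinh\omega$, which gives (A.1). Since $n\omega\le s\le n\sinh\omega$, the transform (A.1) is at least $(s/\sinh s)^{1/2}$. Craig's formula now gives the last claim. ∎

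# Supplement: Proofs

Except in Section S5, we assume without loss of generality that $\sigma=1$, $q\le3$ and $K\ge2$. Gaussian white noise then belongs to $\mathcal P$. Constants $C,c>0$ depend only on $q,\tau,K,b$ and on quantities declared fixed. For an integer block length $1\le\ell\le n$, put
$$N=n/\ell,\qquad\delta=\ell^{1-q/2}\ge\ell^{-1/2}.$$

## S1 Auxiliary results

### S1.1 Replacing one block

Let $k\le n$ and $0\le\beta\le bn^\tau/(2N)$. We call $(Z_u)_{0\le u\le k}$ a *$(\Gamma,\beta)$-weight* if it is nonnegative, nonincreasing and adapted to $(\mathcal F_u)$, if $Z_0$ is constant, and if $\mathbb EZ_u\le\Gamma e^{-\beta u/\ell}$ for all $u\le k$. All rates $\beta$ used below are bounded. The restriction on $\beta$ therefore holds whenever $N\le cn^\tau$ with $c$ small.

**Lemma S1.1.** *For a $(\Gamma,\beta)$-weight and $i>k$,*
$$\mathbb E\big[Z_k|X_i-X_{i|k}|\big]\le C\Gamma e^{-\beta k/\ell}e^{-b(i-k)^\tau/4}.$$

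*Proof.* Write
$$X_i-X_{i|k}=(X_i-X_{i|0})+\sum_{u=1}^k(X_{i|u-1}-X_{i|u}).$$
The $u$th summand is independent of $\mathcal F_{u-1}$. It is a conditional expectation of $X_i-X_{i|u}$, so its $L^1$-norm is at most $d(i-u)$. Since $Z_k\le Z_{u-1}$, the expectation in question is at most
$$\Gamma e^{-\beta k/\ell}\Big\{e^{\beta k/\ell}d(i)+\sum_{u=1}^ke^{\beta(k-u+1)/\ell}d(i-u)\Big\}.$$
For $h\le n$ we have $\beta h/\ell=\beta Nh/n\le bh^\tau/2$. As $k-u+1\le i-u$, the term in braces is at most $K\sum_{h\ge i-k}e^{-bh^\tau/2}$. ∎

We use the standard martingale decomposition (Gordin, 1969; Wu, 2007)
$$X_i=D_i+M_{i-1}-M_i,\qquad M_i=\sum_{j\ge1}\mathbb E[X_{i+j}|\mathcal F_i],\qquad D_i=\sum_{j\ge0}\big(\mathbb E[X_{i+j}|\mathcal F_i]-\mathbb E[X_{i+j}|\mathcal F_{i-1}]\big).$$
Here $\mathbb ED_i^2=1$. Also $\|M_i\|_q+\|D_i\|_q\le C$, because $\|\mathbb E[X_j|\mathcal F_0]\|_q\le d(j)$. Doob's inequality and $\max_{j\le h}M_j^2\le\sum_{j\le h}M_j^2$ give
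$$\mathbb E\max_{j\le h}S_j^2\le Ch .\tag{S1.1}$$

Let $D_h'=\mathbb E[D_h|\varepsilon_1,\dots,\varepsilon_h]$. Conditional expectations given sets of innovations commute, so $\|D_h-D_h'\|_q\le2\sum_{j\ge h}d(j)$. Since $D'_h$ is independent of $\mathcal F_0$, it follows that
$$\sum_{h\ge1}\big\|\mathbb E[D_h^2|\mathcal F_0]-1\big\|_{q/2}\le2\sum_{h\geq1}\|D_h^2-D_h'^2\|_{q/2}\le C.\tag{S1.2}$$

For $1\le h\le\ell$, let $\mathcal H=L^2[0,h/\ell]\times\mathbb R$ and $e_i=(\mathbf 1_{((i-1)/\ell,h/\ell]},1)\in\mathcal H$. The path of a block together with its endpoint, and the Brownian analogue, are
$$\Pi_k=\ell^{-1/2}\sum_{i=1}^hX_{k+i}e_i,\qquad\Pi_{\mathbb B}=(\mathbb B,\mathbb B(h/\ell)).$$

**Lemma S1.2.** *Let $(Z_u)_{u\le k}$ be a $(\Gamma,\beta)$-weight. Let $G$ be an $\mathcal F_k$-measurable random function on $\mathcal H$ with $\|G\|_{(3)}\le\Lambda Z_k$. Then*
$$|\mathbb EG(\Pi_k)-\mathbb EG(\Pi_{\mathbb B})|\le C\Lambda\delta\,\Gamma e^{-\beta k/\ell}.$$

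*Proof.* First let $k=0$ and let $G$ be deterministic with $\|G\|_{(3)}\le1$. We use Lindeberg's method for stationary martingales, in the spirit of Dedecker, Merlevède and Rio (2009).

Replacing $X_i$ by $D_i$ changes the $j$th partial sum by $M_0-M_j$. This costs at most $C\ell^{-1/2}$, as does discretizing $\mathbb B$ on the grid $\ell^{-1}\mathbb Z$. With independent standard normal $\mathcal Z_j$, put
$$R_i=\ell^{-1/2}\sum_{j\le i}D_je_j,\qquad G_i(y)=\mathbb EG\Big(y+\ell^{-1/2}\sum_{j>i}\mathcal Z_je_j\Big),\qquad\psi_i(y)=G_i''(y)[e_i,e_i].$$
The remainder in the second-order Taylor formula is at most $C\|y\|^q$ for an increment $y$. The first-order terms have mean zero. Hence
$$\mathbb EG_i(R_i)-\mathbb EG_i(R_{i-1}+\ell^{-1/2}\mathcal Z_ie_i)=\frac1{2\ell}\mathbb E[\psi_i(R_{i-1})(D_i^2-1)]+O(\ell^{-q/2}).$$

The function $\psi_i$ is bounded and Lipschitz, and so it is Hölder continuous of order $q-2$. Write $\psi_i(R_{i-1})=\psi_i(0)+\sum_{j<i}\{\psi_i(R_j)-\psi_i(R_{j-1})\}$. By Hölder's inequality and (S1.2), the expectation on the right is bounded in modulus by
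$$C\delta\sum_{j<i}\|D_j\|_q^{q-2}\big\|\mathbb E[D_i^2|\mathcal F_j]-1\big\|_{q/2}\le C\delta .$$
Summation over $i\le h$ gives the total error $C\delta$.

In the general case, replace $X_i$ by $X_{i|k}$ for $i>k$. By Lemma S1.1, this costs $C\Lambda\ell^{-1/2}\Gamma e^{-\beta k/\ell}$. The new path is independent of $\mathcal F_k$, and its mean distance from $\Pi_k$ is at most $C\ell^{-1/2}$. Conditionally on $\mathcal F_k$, the first case thus gives an error of at most $C\Lambda\delta Z_k$. Take expectations. ∎

### S1.2 The Laplace transform of the normalizer

Let $a$ and $s$ range over fixed compact subsets of $\mathbb R$ and $(0,\infty)$. Put $w=s^2+\mathrm iv$ with $v\in\mathbb R$, and $\beta=(a^2+s)/2$. Define
$$Y_a(k)=\frac{S_k}{\sqrt\ell}-\frac{ak}\ell,\qquad Q_a(k)=\frac1\ell\sum_{i=1}^kY_a(i)^2,$$
and the semigroup
$$P_tf(y)=\mathbb E\Big[\exp\Big\{-\frac w2\int_0^t(y+\mathbb B(u)-au)^2du\Big\}f(y+\mathbb B(t)-at)\Big].$$

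**Lemma S1.3.** *For all $t\ge0$,*
$$\|P_tf\|_{(3)}\le C(1+|v|)^3\|f\|_{(3)}\exp(-\beta t-ct\min\{v^2,1\}).\tag{S1.3}$$
*For bounded $f$ and $t\to\infty$, locally uniformly in $(a,w)$,*
$$e^{t(a^2+\sqrt w)/2}P_tf(0)\longrightarrow\frac{w^{1/4}}{\sqrt\pi}\int e^{-az-\sqrt wz^2/2}f(z)\,dz.\tag{S1.4}$$

*Proof.* On any Hilbert space,
$$\big\|\exp(-w\|\cdot\|^2/2)\big\|_{(3)}\le C(1+|v|)^3.\tag{S1.5}$$
This gives (S1.3) for $t\le t_0$, where $t_0$ is any constant.

By the formulas of Mehler and Cameron–Martin, $P_t$ has for $w>0$ the kernel
$$e^{-a(z-y)-a^2t/2}\Big(\frac{\sqrt w}{2\pi\sinh(t\sqrt w)}\Big)^{1/2}\exp\Big\{-\frac{\sqrt w}2\Big((y^2+z^2)\coth(t\sqrt w)-\frac{2yz}{\sinh(t\sqrt w)}\Big)\Big\}.$$
For complex $w$ we have $\operatorname{Re}\sqrt w\ge\max\{s,|w/2|^{1/2}\}$. If $t_0$ is large, the last exponent therefore has real part at most $-c(y^2+z^2)$ for all $t\ge t_0$. For these $t$, the formula extends to complex $w$ by analytic continuation.

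The middle factor is at most $C|w|^{1/4}e^{-t\operatorname{Re}\sqrt w/2}$ in modulus, and $\operatorname{Re}\sqrt w\ge s+c\min\{v^2,1\}$. Differentiating the kernel in $y$ proves (S1.3). Dominated convergence proves (S1.4). ∎

**Proposition S1.4.** *If $N\le cn^\tau$, then for all $k\le n$*
$$\mathbb Ee^{-s^2Q_a(k)/2}\le Ce^{C\delta N-\beta k/\ell},\tag{S1.6}$$
$$\big|\mathbb E[e^{-wQ_a(k)/2}f(Y_a(k))]-P_{k/\ell}f(0)\big|\le C\delta\,e^{C\delta N-\beta k/\ell}(1+|v|)^6\|f\|_{(3)}\min\{N,1+v^{-2}\}.\tag{S1.7}$$

*Proof.* Put $Z_u=e^{-s^2Q_a(u)/2}$ and $\Gamma_j=\max_{u\le\min\{j\ell,n\}}e^{\beta u/\ell}\mathbb EZ_u$. Let $J=\lceil k/\ell\rceil$ and $k_j=\min\{j\ell,k\}$, and define
$$f_j=P_{(k-k_j)/\ell}f,\qquad m_j=\mathbb E[e^{-wQ_a(k_j)/2}f_j(Y_a(k_j))].$$
The left side of (S1.7) is $|m_J-m_0|$. With $h=k_{j+1}-k_j$ we have $m_{j+1}=\mathbb EG(\Pi_{k_j})$, where
$$G(u,z)=e^{-wQ_a(k_j)/2}\exp\Big\{-\frac w2\int_0^{h/\ell}\Big(Y_a(k_j)+u(t)-\frac{a\lceil\ell t\rceil}\ell\Big)^2dt\Big\}f_{j+1}\Big(Y_a(k_j)+z-\frac{ah}\ell\Big).$$

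By (S1.5), $\|G\|_{(3)}\le\Lambda Z_{k_j}$ with $\Lambda=C(1+|v|)^3\|f_{j+1}\|_{(3)}$. Replacing $\lceil\ell t\rceil/\ell$ by $t$ turns $\mathbb EG(\Pi_{\mathbb B})$ into $m_j$ and costs at most $C\Lambda\ell^{-1}\mathbb EZ_{k_j}$. Lemma S1.2 and (S1.3) now yield
$$|m_J-m_0|\le C\delta(1+|v|)^6\|f\|_{(3)}e^{-\beta k/\ell}\sum_{j<J}\Gamma_j\exp\Big\{-c\min\{v^2,1\}\frac{k-k_{j+1}}\ell\Big\}.$$

For $v=0$ and $f=1$, this gives $\Gamma_J\le C+C\delta\sum_{j<J}\Gamma_j$. Hence $\Gamma_J\le C(1+C\delta)^J$, which is (S1.6). Inserting this bound and summing the geometric series gives (S1.7). ∎

## S2 Proof of Theorem 4.3

Take $\ell=\lceil n/x\rceil$. Then $0\le x-N\le x^2/n$, so it suffices to bound $\mathbb P(T_n>N)$ by $CN^2e^{-N/2+C\delta N}$. Let $a_*=S_n/(N\sqrt\ell)$ be the slope of the rescaled path. Since $Q_{a_*}(n)=N^2V_n^2$, we have
$$\{T_n>N\}=\{a_*>0,\ Q_{a_*}(n)<a_*^2N\},\qquad Y_a(n)=N(a_*-a).\tag{S2.1}$$
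By the triangle inequality,
$$|Q_a(k)^{1/2}-Q_{a'}(k)^{1/2}|\le|a-a'|N^{3/2}\qquad(k\le n).\tag{S2.2}$$
We show below that, for a large constant $A$,
$$\mathbb P(T_n>N,\ a_*>A)\le Ce^{-N}.\tag{S2.3}$$

For $0\le a\le A+1$, choose $s=s(a)=\min\{2,1/(2a^2)\}$ and put $I(a)=\beta-s^2a^2/2$. Explicitly,
$$I(a)=1-\frac{3a^2}2\quad\Big(a\le\frac12\Big),\qquad I(a)=\frac12+\frac{(2a^2-1)^2}{8a^2}\quad\Big(a\ge\frac12\Big).$$
With $a_0=2^{-1/2}$, this implies
$$I(a)\ge\tfrac12+\tfrac14(a-a_0)^2 .\tag{S2.4}$$

Suppose that $T_n>N$ and $a_*\le A$. By (S2.2), the smallest $a\ge a_*$ in $N^{-2}\mathbb Z$ satisfies $Q_a(n)\le a^2N+2a+1$. For each grid point, Markov's inequality and (S1.6) give
$$\mathbb P(Q_a(n)\le a^2N+2a+1)\le Ce^{C\delta N-NI(a)}.\tag{S2.5}$$
There are at most $CN^2$ grid points, and the theorem follows.

**Proof of (S2.3).** Form $\lfloor N/12\rfloor$ consecutive groups of $12\ell$ indices. Let $O_j$ be $\ell^{-1/2}$ times the largest absolute partial sum within group $j$.

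Suppose that $T_n>N$. Over one group, the sequence $a_*i/\ell$ has standard deviation at least $3a_*$. If $O_j\le a_*$, the root mean square of $Y_{a_*}$ over group $j$ is thus at least $2a_*$. Such a group contributes at least $48a_*^2$ to $Q_{a_*}(n)$. By (S2.1), there are fewer than $N/48$ of these groups. With $\chi(y)=\min\{1,y/A\}$, the event in (S2.3) therefore implies $\sum_j\chi(O_j)\ge N/16-1$.

It now suffices to prove
$$m_j:=\mathbb E\exp\Big\{32\sum_{i\le j}\chi(O_i)\Big\}\le2^j,$$
because Markov's inequality then gives the bound $e^{32-2N}2^{N/12}$.

Assume the claim up to $j$, and let $k=12j\ell$. Then $Z_u=\exp\{32\sum_{i\le u/(12\ell)}(\chi(O_i)-1)\}$, $u\le k$, is a weight with $\Gamma=e^{32}$ and rate $(32-\log2)/12$. Replace $X_i$ by $X_{i|k}$ in $O_{j+1}$. Lemma S1.1, independence and (S1.1) give $\mathbb E[Z_kO_{j+1}]\le C2^je^{-32j}$, with $C$ independent of $A$. Since $e^{32\chi(y)}\le1+e^{32}y/A$, we obtain $m_{j+1}\le2^j(1+C/A)$. This is at most $2^{j+1}$ for large $A$. ∎

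## S3 Proof of Theorem 4.1

By a subsequence argument, it suffices to consider a sequence of processes in $\mathcal P$ and arguments $x=o(n^\gamma)$ that are either bounded or divergent.

In the bounded case, apply Lemma S1.2 with $\ell=h=n$ and
$$G(u,z)=\exp\Big\{\mathrm i\theta z-s\int_0^1(u(t)-tz)^2dt\Big\},\qquad\theta\in\mathbb R,\ s\geq0.$$
Replacing $t$ by $\lceil nt\rceil/n$ changes the $L^2$-norm in the exponent by at most $|z|/n$. Hence $(S_n/\sqrt n,V_n)$ converges in law to $(\mathbb B(1),\mathbb V)$. The claim follows since $\Psi$ is continuous and positive.

Now let $x\to\infty$. The block lengths $\lceil n/x\rceil$ and $\lfloor n/x\rfloor$ give values of $N$ that enclose $x$ and differ by $O(x^2/n)=o(1)$. By Lemma A.1, it remains to prove
$$e^{N/2}\,\mathbb P(T_n>N)\longrightarrow\sqrt{2/\pi}\qquad\text{if }N\to\infty,\ N=o(n^\gamma).\tag{S3.1}$$
In this regime $\delta N\to0$, and in particular $N=o(\sqrt\ell)$.

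### S3.1 Reduction to three estimates

Fix $r\in(0,1/100]$, and put $\eta=50r$, $h=\lfloor r\ell/2\rfloor$ and $k=n-2h$. Let $O_1$ and $O_2$ now be $\ell^{-1/2}$ times the largest absolute partial sum within $(k,k+h]$ and $(k+h,n]$, respectively. Put $\chi_0=1$ and $\chi_j=\min\{1,O_j^2\}$ for $j=1,2$.

Fix a smooth nonincreasing function $\varphi$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. For $\operatorname{Re}w>0$ let $\tilde\varphi(w)=\int e^{wy/2}\varphi(y)dy$. Define
$$U_a=\varphi(Q_a(k)-a^2N),\qquad H_{n,j}(\theta)=Ne^{N/2}\int_{1/2}^1\mathbb E\big[U_a\chi_je^{\mathrm i\theta Y_a(n)}\big]da .$$

In Section S3.2 we prove the following statements, with constants $C,c,c_1$ independent of $r$ and $\varphi$. First, for each $\theta\in\mathbb R$,
$$H_{n,0}(\theta)\longrightarrow\tilde\varphi(1)\exp\big\{\tfrac14+\tfrac{3r}4-(1+r)(\mathrm i\theta a_0+\theta^2/2)\big\}.\tag{S3.2}$$
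Second, for large $n$, $j=0,1,2$ and $|\theta|\le L:=c_1\sqrt\ell$,
$$|H_{n,j}(\theta)|\le Ce^{-cr\theta^2}H_{n,j}(0)+C\sqrt N\ell^{-2}.\tag{S3.3}$$
Third,
$$\limsup_{n\to\infty} H_{n,j}(0)\le Cr\qquad(j=1,2).\tag{S3.4}$$

Let $\kappa$ be a Schwartz probability density whose Fourier transform vanishes outside $[-1,1]$. Put $\rho=(NL)^{-1/2}$, so that $N\rho\to0$ and $L\rho\to\infty$. Define
$$\kappa^+(y)=L\kappa(Ly),\qquad\kappa^-(y)=\kappa^+(y)\Big(1-\frac{y^2}{\rho^2}\Big),\qquad J_j^\pm=N\int_{1/2}^1U_a\chi_j\,\kappa^\pm(Y_a(n))\,da.$$
The Fourier transforms of $\kappa^\pm$ vanish outside $[-L,L]$, are uniformly bounded and tend to one pointwise. Fourier inversion, (S3.2)–(S3.4) and dominated convergence give
$$e^{N/2}\mathbb EJ_0^\pm\longrightarrow\frac{\tilde\varphi(1)e^{r/2}}{\sqrt{2\pi(1+r)}},\qquad\limsup_{n\to\infty} e^{N/2}\mathbb E[J_1^++J_2^+]\le C\sqrt r.\tag{S3.5}$$

We also need a consequence of (S2.1) and (S2.2). Suppose that $a\in[1/2,1]$ and $|Y_a(n)|\le\rho$. Then
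$$\big|(Q_a(k)-a^2N)-(Q_{a_*}(k)-a_*^2N)\big|\le CN\rho=o(1),\tag{S3.6}$$
provided that one of the two terms in parentheses is negative.

**Upper bound.** Let $E=\{T_n>N,\ 3/5\le a_*\le4/5\}$. By (S2.3)–(S2.5), $\mathbb P(T_n>N)=\mathbb P(E)+o(e^{-N/2})$.

Choose $\varphi=1$ on $(-\infty,\eta]$ and $\varphi=0$ on $[2\eta,\infty)$, so that $\tilde\varphi(1)\le2e^\eta$. On $E$ and for large $n$, (S3.6) gives $U_a=1$ whenever $|Y_a(n)|\le\rho$. Hence
$$J_0^+\ge\mathbf 1_E\int_{-\rho}^\rho\kappa^+(y)dy=(1-o(1))\mathbf 1_E.$$
Apply (S3.5) and let $r\to0$. The upper limit in (S3.1) is at most $\sqrt{2/\pi}$.

**Lower bound.** Choose $\varphi=1$ on $(-\infty,-2\eta]$ and $\varphi=0$ on $[-\eta,\infty)$, so that $\tilde\varphi(1)\ge2e^{-\eta}$.

Suppose that $J_0^->0$ and that $n$ is large. Then some $a\in[1/2,1]$ has $U_a>0$ and $|Y_a(n)|<\rho$. By (S2.1) and (S3.6), $0<a_*\le2$ and $Q_{a_*}(k)<a_*^2N-\eta/2$. If in addition $O_1,O_2\le1$, then $Y_{a_*}(n)=0$ implies $|Y_{a_*}(i)|\le5$ for $k<i\le n$. In that case $Q_{a_*}(n)-Q_{a_*}(k)\le25r=\eta/2$, and so $T_n>N$.

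Since $J_0^-\le J_0^+\le1$, and $\chi_j=1$ when $O_j>1$, we conclude that
$$J_0^-\le\mathbf 1\{T_n>N\}+J_1^++J_2^+ .$$
Applying (S3.5) and letting $r\to0$ proves (S3.1).

### S3.2 Proofs of the three estimates

Let $a\in[1/2,1]$ and $s=1/(2a^2)$. By (S1.6), the sequence
$$Z_u=\varphi\big(Q_a(\min\{u,k\})-a^2N\big),\qquad u\le n,$$
is a $(\Gamma,\beta)$-weight with $\Gamma=Ce^{s^2a^2N/2}$. For $u\ge k$ we have $Z_u=U_a$ and $\Gamma e^{-\beta u/\ell}\le Ce^{-NI(a)}$. Moreover, (S2.4) gives
$$Ne^{N/2}\int_{1/2}^1e^{-NI(a)}da\le C\sqrt N.\tag{S3.7}$$

**Proof of (S3.2).** Put $r_n=2h/\ell$ and $f(y)=e^{\mathrm i\theta y}$. By Lemma S1.2,
$$\mathbb E[U_af(Y_a(n))]=e^{-r_n(\mathrm i\theta a+\theta^2/2)}\,\mathbb E[U_af(Y_a(k))]+O(\delta e^{-NI(a)}).$$
Integration by parts shows that $\tilde\varphi(s^2+\mathrm iv)$ decays faster than any power of $|v|$, uniformly in $a$. Laplace inversion gives
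$$\mathbb E[U_af(Y_a(k))]=\frac1{4\pi}\int\tilde\varphi(w)e^{wa^2N/2}\,\mathbb E[e^{-wQ_a(k)/2}f(Y_a(k))]\,dv .$$
Replace the last expectation by $P_{N-r_n}f(0)$. Since $\int\min\{N,v^{-2}\}dv=4\sqrt N$, the bound (S1.7) shows that this costs $O(\delta\sqrt Ne^{-NI(a)})$. By (S3.7), the two errors contribute $O(\delta N)=o(1)$ to $H_{n,0}(\theta)$.

In the remaining double integral, the region $|v|>1$ is negligible by (S1.3). Substitute $a=a_0+u/\sqrt N$ and $v=v'/\sqrt N$. On $|v|\le1$, the integrand, including the factor $e^{N/2}$, is then $O(e^{-u^2/4-cv'^2})$ by (S1.3) and (S2.4).

We have $\sqrt w=s+\mathrm iv/(2s)+v^2/(8s^3)+O(|v|^3)$ and $1/(2s)=a^2$. The terms linear in $v$ therefore cancel, and
$$\frac N2\big(1+wa^2-a^2-\sqrt w\big)\longrightarrow-2u^2-\frac{v'^2}{16}.$$
By (S1.4) and dominated convergence, $H_{n,0}(\theta)$ tends to
$$\frac{\tilde\varphi(1)}{4\pi}\,e^{3r/4-r(\mathrm i\theta a_0+\theta^2/2)}\cdot\sqrt{\frac\pi2}\cdot4\sqrt\pi\cdot\frac1{\sqrt\pi}\int e^{(\mathrm i\theta-a_0)z-z^2/2}dz .$$
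This is the right side of (S3.2).

**Proof of (S3.4).** Compute $\chi_j$ from the variables $X_{i|k}$. The result is independent of $U_a$, and its mean is at most $C(r+\ell^{-1})$ by (S1.1). Lemma S1.1 thus gives
$$\mathbb E[U_a\chi_j]\le C(r+\ell^{-1})\mathbb EU_a+C\ell^{-1/2}e^{-NI(a)}.$$
Integrate over $a$, and use (S3.7) and (S3.2) at $\theta=0$.

**Proof of (S3.3).** We condition on the innovations between separated windows, a device used by Götze and Hipp (1983) and Jirak (2016). We may assume $t:=\theta/\sqrt\ell\ne0$. Put $m=\lceil\sqrt\ell\rceil$ and $g=\lceil t^{-2}\rceil$.

Let $\tilde X_i=X_{i|i-m}$ for $i>k+m$, and $\tilde X_i=X_i$ otherwise. Define $\tilde\chi_j$ and $\tilde S_n$ from these variables. By Lemma S1.1, this replacement changes $\mathbb E[U_a\chi_je^{\mathrm itS_n}]$ and $\mathbb E[U_a\chi_j]$ by at most $C\ell^{-2}e^{-NI(a)}$.

Let $\mathcal I=(k+m,k+h-m]$ if $j\in\{0,2\}$, and $\mathcal I=(k+h,n]$ if $j=1$. Then $U_a\tilde\chi_j$ does not depend on the innovations with indices in $\mathcal I$. For large $n$, this interval contains
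$$\nu=\Big\lfloor\frac h{2(g+2m)}\Big\rfloor\ge cr\min\{\theta^2,\sqrt\ell\}-1$$
disjoint segments of the form $(e-m,e+g+m]$. We call $(e,e+g]$ the window of the segment. Let $\mathcal G$ be generated by all innovations outside the windows.

The innovations of one window enter $\tilde S_n$ only through $\Sigma_e=\sum_{i=e+1}^{e+g+m}\tilde X_i$. This sum depends only on the innovations of its own segment. The variables $\mathbb E[e^{\mathrm it\Sigma_e}|\mathcal G]$ are therefore independent of each other and of the $\mathcal G$-measurable variable $U_a\tilde\chi_j$. Consequently,
$$\big|\mathbb E[U_a\tilde\chi_je^{\mathrm it\tilde S_n}]\big|\le\mathbb E[U_a\tilde\chi_j]\prod_e\mathbb E\big|\mathbb E[e^{\mathrm it\Sigma_e}|\mathcal G]\big| .$$

Next, write
$$\Sigma_e=\sum_{i=e+1}^{e+g}X_{i|e}+\sum_{i=e+g+1}^{e+g+m}X_{i|e+g}+\Delta_e,\qquad\|\Delta_e\|_2\le\ell\,d(m)+2\sum_{i\ge1}d(i)\le C.$$
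The first sum is independent of $\mathcal G$, and the second is $\mathcal G$-measurable. By Lemma S1.2 with block length $g$, each factor of the product is at most
$$|\mathbb Ee^{\mathrm itS_g}|+C|t|\le e^{-1/2}+C|t|^{q-2}\le e^{-1/3},$$
provided that $|t|\le c_1$ and $c_1$ is small. For large $n$, the product is thus at most $e^{-\nu/3}\le Ce^{-cr\theta^2}+\ell^{-2}$. Integration over $a$ and (S3.7) finish the proof. ∎

## S4 Proof of Theorem 4.4

We may assume $n=N\ell$. Again $\delta N\to0$. Put
$$W=\frac1N\sum_{i=1}^N\zeta_i^2,\qquad R=\frac{\sum_i\zeta_i}{\sqrt{NW}} .$$
Then $\{t_{n,N}>y\}=\{R>z\}$ with $z=y\{N/(N-1+y^2)\}^{1/2}=o(\sqrt N)$. We write $\mathbb P_*$ and $\mathbb E_*$ for independent standard normal data, so that $\mathbb P_*(R>z)=\Psi_{N-1}(y)$.

We begin with an analogue of Proposition S1.4. Fix $M\geq1$. Suppose that $|f|\le f_0$, $\|f_0\|_{(3)}\le M$ and $\lambda_0:=\mathbb Ef_0(\mathcal Z)\ge1/M$. With $\lambda=\mathbb Ef(\mathcal Z)$, we have for large $n$
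$$\mathbb E\prod_{i\le N}f_0(\zeta_i)\le C\lambda_0^N,\qquad\Big|\mathbb E\prod_{i\le N}f(\zeta_i)-\lambda^N\Big|\le C\delta\|f\|_{(3)}\lambda_0^N\sum_{0\le j<N}\Big|\frac\lambda{\lambda_0}\Big|^j.\tag{S4.1}$$
To see this, let $m_j(f)=\mathbb E\prod_{i\le j}f(\zeta_i)$ and $\Gamma_j=\max_{i\le j}m_i(f_0)\lambda_0^{-i}$. Apply Lemma S1.2 to the weight $Z_u=\prod_{i\le u/\ell}(f_0(\zeta_i)/M)$, with rate $\log(M/\lambda_0)$. It gives
$$|m_{j+1}(f)-\lambda m_j(f)|\le C\delta\|f\|_{(3)}\Gamma_j\lambda_0^j.$$
The choice $f=f_0$ yields $\Gamma_j\le(1+C\delta)^j\le C$. Iteration then proves (S4.1).

Suppose first that $z$ is bounded. Take $f_0=1$ and $f(y)=\exp(\mathrm i\theta y/\sqrt N-sy^2/N)$ in (S4.1). This shows that $(N^{-1/2}\sum_i\zeta_i,W)$ converges in law to $(\mathcal Z,1)$, and the claim follows.

Now let $z\to\infty$, with $\vartheta:=z/\sqrt N\to0$. Under $\mathbb P_*$, the density of $R/\sqrt N$ is proportional to $(1-y^2)^{(N-3)/2}$. Hence
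$$\mathbb P_*(R>z)\sim\frac{(1-\vartheta^2)^{N/2}}{\sqrt{2\pi}\,z}.\tag{S4.2}$$
Following Shao (1997), we linearize the ratio. For $u>0$ put
$$\xi_u(y)=\frac{\vartheta y}u-\frac{\vartheta^2y^2}{2u^2},\qquad\Sigma_u=\sum_i\xi_u(\zeta_i)=zR\frac{\sqrt W}u-\frac{z^2W}{2u^2}\le\frac{\max\{R,0\}^2}2 .$$
If $R>z$, then $\Sigma_u>z^2/2-z^2(\sqrt W/u-1)^2/2$.

Fix $\eta\in(0,1)$. Let $\phi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2\eta]$ and to $1$ on $[-\eta,\infty)$. Let $\psi$ be a smooth probability density supported in $[-\sqrt\eta/60,\sqrt\eta/60]$. Define
$$F_z=\int_{1/60\le u^2\le60}z\,\psi\big(z(W-u^2)\big)\,\phi(\Sigma_u-z^2/2)\,d(u^2).$$
For large $z$, the two bounds on $\Sigma_u$ imply
$$\mathbf 1\{R>z,\ 1/30\le W\le30\}\le F_z\le\mathbf 1\{R>(z^2-4\eta)^{1/2}\}.$$
We show below that
$$\mathbb P(R>z,\ W\notin[1/30,30])\le Ce^{-z^2},\tag{S4.3}$$
$$|\mathbb EF_z-\mathbb E_*F_z|\le C\delta N(1-\vartheta^2)^{N/2}/z.\tag{S4.4}$$

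By (S4.2), both bounds are $o(\mathbb P_*(R>z))$. Therefore
$$\mathbb P(R>z)\le(1+o(1))\,\mathbb P_*\big(R>(z^2-4\eta)^{1/2}\big)=(e^{2\eta}+o(1))\,\mathbb P_*(R>z).$$
The bound (S4.3) also holds for $\mathbb P_*$. We may thus interchange the two measures and start from $(z^2+4\eta)^{1/2}$. This gives the lower bound with $e^{-2\eta}$. Letting $\eta\to0$ proves the theorem.

**Proof of (S4.3).** With $f_0(y)=e^{-30y^2}$, (S4.1) gives $\mathbb P(W<1/30)\le Ce^N61^{-N/2}\le Ce^{-N}$.

Let $g(y)=1-\tanh(y)/y$, a smooth function with bounded derivatives and $0\le g(y)\le\min\{1,y^2\}$. By the Cauchy–Schwarz inequality,
$$zR\sqrt W=\sum_i\vartheta\zeta_i\le\sum_i\tanh(\vartheta\zeta_i)+z\sqrt W\Big(\sum_ig(\vartheta\zeta_i)^2\Big)^{1/2}.$$
If $R>z$ and $W>30$, then either $\sum_i\tanh(\vartheta\zeta_i)>2z^2$ or $\sum_ig(\vartheta\zeta_i)^2>z^2/4$.

For the first event, take $f_0(y)=e^{\tanh(\vartheta y)}$, which has $\lambda_0\le1+\vartheta^2$. For the second, take $f_0(y)=e^{8g(\vartheta y)^2}$, which has $\lambda_0\le1+C\vartheta^4$. In both cases, Markov's inequality and (S4.1) give the bound $Ce^{-z^2}$.

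**Proof of (S4.4).** Put $\Lambda_u(t)=\log\mathbb Ee^{t\xi_u(\mathcal Z)}-t\vartheta^2/2$. At $t_u=u^2/(1-\vartheta^2)$, the tilted law is normal with mean $\vartheta u$ and variance $1-\vartheta^2$. A direct calculation gives
$$\Lambda_u(t_u)=\tfrac12\log(1-\vartheta^2),\qquad\Lambda_u'(t_u)=\tfrac12\vartheta^2(1-\vartheta^2)(1-u^{-2}).$$
Also $\Lambda_u''\le C\vartheta^2$ on compact subsets of $(0,\infty)$. Choose $t=t_u-c_2(u^2-1)$ with a small constant $c_2>0$. Then $t$ stays in such a compact set, and
$$e^{N\Lambda_u(t)}\le(1-\vartheta^2)^{N/2}e^{-cz^2(u^2-1)^2}.\tag{S4.5}$$

Write $\phi$ as an integral of $e^{(t+\mathrm iv)y}$ over $v$, and $\psi$ as an integral of $e^{\mathrm i\omega y}$ over $\omega$. Both transforms decay faster than any power. We apply (S4.1) to
$$f_0=e^{t\xi_u},\qquad f(y)=\exp\{(t+\mathrm iv)\xi_u(y)+\mathrm i\omega\vartheta^2y^2/z\}.$$
These are functions of $\vartheta y$ with a Gaussian factor, so $\|f\|_{(3)}\le C(1+|v|+|\omega|)^3$.

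The ratio $\lambda/\lambda_0$ equals $\mathbb Ee^{\mathrm i(k_1Y+k_2Y^2)}$ with $k_1=v\vartheta/u$ and some real $k_2$. Here $Y$ is normal with bounded mean $m$ and variance $\varsigma\in[1/2,1]$. Therefore
$$\Big|\frac\lambda{\lambda_0}\Big|=(1+4k_2^2\varsigma^2)^{-1/4}\exp\Big\{-\frac{\varsigma(k_1+2k_2m)^2}{2(1+4k_2^2\varsigma^2)}\Big\}\le e^{-c\min\{k_1^2,1\}}.$$
For the last inequality, use the first factor if $|k_2|\ge c_3\min\{|k_1|,1\}$, with $c_3$ small, and the second factor otherwise.

The sum in (S4.1) is thus at most $C\min\{N,1+(\vartheta v)^{-2}\}$. Its integral against the two transforms and the polynomial factor is at most $C\sqrt N/\vartheta=CN/z$. Consequently,
$$|\mathbb EF_z-\mathbb E_*F_z|\le Cz\,\delta\,\frac Nz\int e^{N\Lambda_u(t)}d(u^2).$$
Now (S4.5) gives (S4.4). ∎

## S5 Proofs of the remaining results

### S5.1 Proof of Theorem 4.2

We write $x=x_n$.

(a) Fix $c>0$. Let $B_i$ be Bernoulli variables with mean $\pi_n=c/n$, and let $\mathcal Z_i$ be standard normal, all independent. Put
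$$X_i=\mathcal Z_i+\pi_n^{1-1/q}(1-B_i/\pi_n).$$
Then $\mathbb EX_i=0$, $\|X_i\|_q\le4$ and $\sigma\ge1$.

With probability $e^{-c}+o(1)$, all $B_i$ with $i\le n$ vanish. Given this event, $T_n$ has the law of $(\mathcal Z+\vartheta)/V_n$, where $V_n$ is computed from normal data and $\vartheta=\sqrt n\,\pi_n^{1-1/q}\to0$. By a change of measure and Lemma A.1,
$$\mathbb P(\mathcal Z+\vartheta>xV_n)=\mathbb E\big[e^{\vartheta\mathcal Z-\vartheta^2/2}\mathbf 1\{\mathcal Z>xV_n\}\big]\ge e^{\vartheta\sqrt x/4-\vartheta^2/2}\Big\{\Psi(x)-\mathbb P\Big(V_n^2<\frac1{16x}\Big)\Big\}.$$
Markov's inequality and (A.1) with $s=8x$ bound the last probability by $e^{-2x(1+o(1))}$. The lower limit of $\mathbb P(T_n>x)/\Psi(x)$ is therefore at least $\exp(-c+c^{1-1/q}\sqrt A/4)$. This exceeds one for small $c$.

(b) Let $X_i=E_i-1$ with independent standard exponential $E_i$. Put $\zeta=S_n/\sqrt n$ and $\zeta'=\zeta/(1+\zeta/\sqrt n)$. Then $T_n=\zeta'/\tilde V_n$, where $\tilde V_n=V_n/(1+\zeta/\sqrt n)$. The variable $\tilde V_n$ depends only on the proportions $E_i/\sum_jE_j$, so it is independent of $\zeta'$.

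The third cumulant of $X_i$ is $2$. Cramér's theorem (Petrov, 1975, Chapter VIII) thus states that
$$\mathbb P(\pm\zeta>y)\sim\mathbb P(\mathcal Z>y)\exp\{\pm y^3/(3\sqrt n)\}$$
uniformly for $0\le y=O(n^{1/6})$. Solving for $\zeta$ gives, in the same range,
$$\mathbb P(\pm\zeta'>y)\sim\mathbb P(\mathcal Z>y)\exp\{\mp2y^3/(3\sqrt n)\}.$$

In particular $\mathbb P(\zeta'>2\sqrt x)=o(\Psi(x))$. Theorem 4.3, applied with $q=3$ and $\tau=1$, gives
$$\mathbb P(x\tilde V_n<\sqrt x/4)\le\frac{\mathbb P(T_n>4x)}{\mathbb P(\zeta'>\sqrt x)}=o(\Psi(x)).$$
Conditioning on $y=x\tilde V_n\in[\sqrt x/4,2\sqrt x]$, we obtain
$$\mathbb P(T_n>x)\le\big(e^{-A^{3/2}/48}+o(1)\big)\mathbb P(T_n<-x)+o(\Psi(x)).$$
So at least one of the sequences $(X_i)$ and $(-X_i)$ violates (4.1).

(c) Let the innovations be nonnegative integers with $\mathbb P(\varepsilon_i>j)=\exp\{-2qb(j+1)^\tau\}$ for $j\geq0$. Put
$$I_i=\mathbf 1\{\varepsilon_{i-j}>j\text{ for some }j\ge0\},\qquad X_i=I_i-\mathbb EI_i.$$
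Then $0<\mathbb EI_i<1$ and
$$d(h)\le2\Big(\sum_{j\ge h}\mathbb P(\varepsilon_0>j)\Big)^{1/q}\le Ce^{-bh^\tau}.$$
Increasing functions of independent variables are nonnegatively correlated, so $\sigma^2\ge\operatorname{Var}X_0>0$. Thus the process belongs to $\mathcal P$ for large $K$.

If $\varepsilon_1>n-1$, then $X_1=\dots=X_n>0$ and $T_n=\infty$. This event has probability $e^{-2qbn^\tau}$, whereas $\Psi(x)=O(e^{-5qbn^\tau/2})$. ∎

### S5.2 Proof of Corollary 4.5

The quantiles of $\Psi$ and $\Psi_{N-1}$ at level $\alpha/(2p^2)$ are $o(n^\gamma)$ and $o(\sqrt N)$, respectively. Part (a) follows from Theorems 4.1 and 4.4 and a union bound.

By the same theorems and the continuity of the pivots, there is a sequence $e_n\downarrow0$ such that
$$\mathbb P(\mathfrak p_j\le t)\le(1+e_n)t\qquad\text{whenever }\mu_j=0\text{ and }t\ge\alpha/p^2.$$
Hence $\min\{1,(1+e_n)\max\{\mathfrak p_j,\alpha/p^2\}\}$ is a valid $p$-value. All thresholds in (b) are at least $\alpha/p^2$. For large $n$, the procedure therefore coincides with the one that uses these valid $p$-values at level $(1+e_n)\alpha$. By Theorem 1.3 of Benjamini and Yekutieli (2001), its false discovery rate is at most this level under any dependence. This proves (b).

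Let $x$ be the threshold in (c). By Theorem 4.1 and Lemma A.1, each coordinate exceeds $x$ with probability $p^{-1}e^{-y/2}(1+o(1))$, uniformly in $j$. Independence gives (c).

For (d), put $x=(2+\eta)\log p$. Theorem 4.3 bounds the probability of a false selection by $Cpx^2e^{-x(1/2-o(1))}$, which tends to zero. ∎

## References

- Abadir, K. M. and Paruolo, P. (1997). Two mixed normal densities from cointegration analysis. *Econometrica* 65.
- Anderson, T. W. and Darling, D. A. (1952). Asymptotic theory of certain "goodness of fit" criteria based on stochastic processes. *Ann. Math. Statist.* 23.
- Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* 29.
- Chen, X., Shao, Q.-M., Wu, W. B. and Xu, L. (2016). Self-normalized Cramér-type moderate deviations under dependence. *Ann. Statist.* 44.
- Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. *Proc. IEEE MILCOM*.
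- Dedecker, J., Merlevède, F. and Rio, E. (2009). Rates of convergence for minimal distances in the central limit theorem under projective criteria. *Electron. J. Probab.* 14.
- Gao, L., Shao, Q.-M. and Shi, J. (2022). Refined Cramér-type moderate deviation theorems for general self-normalized sums with applications to dependent random variables and winsorized mean. *Ann. Statist.* 50.
- Gordin, M. I. (1969). The central limit theorem for stationary processes. *Dokl. Akad. Nauk SSSR* 188.
- Götze, F. and Hipp, C. (1983). Asymptotic expansions for sums of weakly dependent random vectors. *Z. Wahrsch. Verw. Gebiete* 64.
- Ibragimov, R. and Müller, U. K. (2010). t-statistic based correlation and heterogeneity robust inference. *J. Bus. Econom. Statist.* 28.
- Jansson, M. (2004). The error in rejection probability of simple autocorrelation robust tests. *Econometrica* 72.
- Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cramér-type large deviations for independent random variables. *Ann. Probab.* 31.
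- Jirak, M. (2016). Berry–Esseen theorems under weak dependence. *Ann. Probab.* 44.
- Jirak, M. (2026). Optimal self-normalized Cramér-type moderate deviation principles, improved optimal transport and weak dependence. arXiv:2612.11846.
- Kiefer, N. M., Vogelsang, T. J. and Bunzel, H. (2000). Simple robust testing of regression hypotheses. *Econometrica* 68.
- Kutta, T. and Shao, X. (2026). Anytime-valid inference for time series via self-normalization. arXiv:2611.26536.
- Lobato, I. N. (2001). Testing that a dependent process is uncorrelated. *J. Amer. Statist. Assoc.* 96.
- Petrov, V. V. (1975). *Sums of Independent Random Variables*. Springer.
- Quanz, P. and Dette, H. (2025). Practically significant change points in high dimension – measuring signal strength pro active component. arXiv:2508.21520.
- Shao, Q.-M. (1997). Self-normalized large deviations. *Ann. Probab.* 25.
- Shao, Q.-M. (1999). A Cramér type large deviation result for Student's t-statistic. *J. Theoret. Probab.* 12.
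- Shao, Q.-M. and Zhou, W.-X. (2017). Self-normalization: taming a wild population in a heavy-tailed world. *Appl. Math. J. Chinese Univ.* 32.
- Shao, X. (2010). A self-normalized approach to confidence interval construction in time series. *J. R. Stat. Soc. Ser. B* 72.
- Wang, R. and Shao, X. (2020). Hypothesis testing for high-dimensional time series via self-normalization. *Ann. Statist.* 48.
- Wu, W. B. (2007). Strong invariance principles for dependent random variables. *Ann. Probab.* 35.
- Zhang, X. and Shao, X. (2013). Fixed-smoothing asymptotics for time series. *Ann. Statist.* 41.
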